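\documentclass{elsarticle}

\usepackage{bm}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\begin{frontmatter}

\title{Damping and localization of acoustic-gravity waves in atmospheres with a random vertical temperature profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze acoustic-gravity waves in an atmosphere whose
temperature is a random function of altitude, using the full
linearized equations and no statistical closure. The oscillatory
instability predicted earlier in the Bourret approximation does
not occur. For weak noise with a general spectrum, including the
Lorentz and Gaussian ones, the mean Green's function is found with
an error bound, and the damping rates of the mean acoustic and
gravity waves are obtained. For sufficiently random profiles of
any intensity, the waves are localized in altitude at all
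frequencies and horizontal wave numbers, with the single exception
$k_{\perp}=1/(2H_{0})$, $\omega^{2}=gk_{\perp}$, where $H_{0}$ is
the mean scale height. At this point the density of acoustic modes
has a Dyson singularity. For neighboring wave numbers the acoustic
cutoff falls exactly to $\sqrt{gk_{\perp}}$, and the number of
modes above it follows a power law whose exponent is determined.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Acoustic-gravity waves (AGWs) carry energy and momentum between
distant layers of planetary and stellar atmospheres, and their
theory has a long history \cite{Lamb1932,Eckart1960,Hines1960}.
Its standard reference model is the isothermal atmosphere, in
which an acoustic and a gravity branch propagate freely in the
vertical direction. Real temperature profiles are irregular even
in the upper thermosphere. It is therefore important to know which
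properties of the isothermal model survive when a random component
is added to the temperature.

Lashkin and Cheremnykh \cite{LC} studied this problem by closing
an approximate wave equation in the Bourret approximation
\cite{Bourret1962}. For white noise and for a $\delta$-shaped
spectrum they predicted an instability of both branches, and they
left the Lorentz and Gaussian spectra open. For internal waves in
a randomly stratified ocean, the mean field was calculated by
formal perturbation theory in \cite{McGorman1972}, and vertical
localization was obtained in the Boussinesq approximation in
\cite{Lyubitsky1994}. For compressible atmospheres with
deterministic profiles, topologically trapped modes
\cite{Perrot2019} and exactly solvable models \cite{Kaptsov2026}
have been found. The general theory of one-dimensional random
media \cite{LGP1988,Arnold1986,Fouque2007} provides weak-noise
expansions and, for the Schr\"{o}dinger equation, positivity of
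the Lyapunov exponent at almost every energy \cite{Kotani1984}.
Such results do not identify the exceptional frequencies at which
localization fails.

In this paper, we first show that the instability of \cite{LC} is
excluded by the classical energy principle, and then determine
what happens instead. For weak noise we derive the dispersion
relation without a closure hypothesis, equations
(\ref{Green-final}) and (\ref{disp}), and prove that the mean wave
decays at the rate (\ref{Gamma}). The remaining results lie beyond
perturbation theory and, to our knowledge, are new for AGWs. We
prove that exactly one wave escapes localization, equation
(\ref{loc}). We then find the exact acoustic cutoff and the
density of modes near this wave, equations (\ref{Dyson}) and
(\ref{power}). Singularities of the same type are known for
disordered chains and for diffusion in a random force field
\cite{Dyson1953,Bouchaud1990}, with rigorous results for lattice
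models \cite{Kotowski2017,Dorsch2019,DeMoor2023}.

\section{Model Equations}

Small adiabatic displacements $\bm{\xi}$ of a non-rotating ideal
gas in hydrostatic equilibrium obey
\begin{gather}
\bar{\rho}\,\partial_{t}^{2}\bm{\xi}=-\nabla
p_{1}-g\rho_{1}\mathbf{e}_{z},\qquad
\rho_{1}=-\nabla\cdot(\bar{\rho}\bm{\xi}), \nonumber\\
p_{L}\equiv p_{1}-\bar{\rho}g\xi_{z}
=-\gamma\bar{p}\,\nabla\cdot\bm{\xi}. \label{basic}
\end{gather}
Here $\bar{p}$ and $\bar{\rho}$ are the equilibrium pressure and
density, $p_{1}$ and $\rho_{1}$ are their perturbations, and
$1<\gamma<2$ is the ratio of specific heats. The scale height
$H=\bar{p}/(\bar{\rho}g)$ is proportional to the temperature. We
use the log-pressure altitude $x=\int dz/H$, so that
$\bar{p}\propto\mathrm{e}^{-x}$, and denote $d/dx$ by a prime.
Lengths are measured in units of the mean scale height $H_{0}$ and
time in units of $\sqrt{H_{0}/g}$. We write $k=k_{\perp}H_{0}>0$
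and $\kappa=1-1/\gamma$.

For a disturbance proportional to
$\exp(i\mathbf{k}_{\perp}\cdot\mathbf{r}_{\perp})$, let the
displacement along $\mathbf{k}_{\perp}$ be $ia\mathrm{e}^{x/2}$,
and put $\xi_{z}=b\mathrm{e}^{x/2}$ and
$p_{L}=\bar{p}P\mathrm{e}^{x/2}$. Then (\ref{basic}) becomes
\begin{gather}
\partial_{t}^{2}a=-k(HP+b),\qquad
\partial_{t}^{2}b=-(P'-P/2+ka), \nonumber\\
HP=-\gamma\mathcal{D}\psi,\qquad \mathcal{D}\psi\equiv
b'+b/2-kHa, \label{abP}
\end{gather}
where $\psi=(a,b)$. Equivalently,
\begin{equation}
\label{L} \partial_{t}^{2}\psi+L\psi=0,\qquad
L=\gamma\mathcal{D}^{*}H^{-1}\mathcal{D}+kJ,\qquad J(a,b)=(b,a).
\end{equation}
The operator $L$ is self-adjoint with respect to $\int|\psi|^{2}dx$,
and one integration by parts gives
\begin{equation}
\label{energy} (\psi,L\psi)=\int\left[\frac{\gamma}{H}
\left|\mathcal{D}\psi-\frac{b}{\gamma}\right|^{2}+N^{2}|b|^{2}\right]dx,
\qquad N^{2}=\frac{S}{H^{2}},
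\end{equation}
where $S=\kappa H+H'$ is the static stability and $N$ is the
Brunt-V\"{a}is\"{a}l\"{a} frequency.

Equation (\ref{energy}) is the classical energy principle
\cite{Eckart1960,Lebovitz1965}, and it holds for each realization
of the profile. Since
$\|(L-\omega^{2})^{-1}\|\leq1/|\mathrm{Im}\,\omega^{2}|$, the
averaged Green's function has no poles at non-real $\omega^{2}$,
whatever the noise spectrum. If $N^{2}\geq0$ everywhere, then
$L\geq0$, there are no poles with $\mathrm{Im}\,\omega>0$, and the
kinetic energy is bounded for all time. The only possible
instability is thus non-oscillatory convection in layers with
$N^{2}<0$, that is, $\varepsilon<-1$ in the notation of \cite{LC}.

The unstable roots of \cite{LC} have non-real $\omega^{2}$ and are
therefore spurious. We note that the sign of the noise term
changes between equations (22) and (24) of that paper. With the
sign restored, its equations (46) and (54) have real roots. Its
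white-noise growth rates are taken as the modulus of an imaginary
part, which does not distinguish growth from damping.

For a time dependence $\mathrm{e}^{-i\omega t}$ we set
$\lambda=\omega^{2}$ and $\beta=k^{2}/\lambda$. Eliminating $a$
from (\ref{abP}) gives
\begin{gather}
b'=(\beta H-\tfrac12)b+(\beta H^{2}-H/\gamma)P, \nonumber\\
P'=(\lambda-\beta)b-(\beta H-\tfrac12)P, \label{system}
\end{gather}
and for $\lambda\neq\pm k$ this system is equivalent to
\begin{equation}
\label{main} P''+UP=0,\qquad U=\frac{\lambda
H}{\gamma}+\frac{k^{2}S}{\lambda}-k^{2}H^{2}-\frac14 .
\end{equation}
This is Lamb's equation for the divergence \cite{Lamb1932} in the
variable $x$. It is exact, and it is regular at the resonance
$\omega^{2}=k_{\perp}^{2}c_{s}^{2}$ ($c_{s}$ is the sound speed),
which had to be excluded in \cite{LC}. The same elimination in the
presence of a force gives
\begin{equation}
\label{resolvent}
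(L-\lambda)^{-1}=Z+\frac{\lambda^{2}-k^{2}}{\lambda}\,
Z\mathcal{D}^{*}G\,\mathcal{D}Z,
\end{equation}
where $Z=(kJ-\lambda)^{-1}$ and $G=(-d^{2}/dx^{2}-U)^{-1}$. For
$H=1$ and $P\propto\mathrm{e}^{imx}$, where $m=k_{z}H_{0}$,
equation (\ref{main}) reduces to the isothermal dispersion
relation
\begin{equation}
\label{disp-free} U_{0}(\lambda)\equiv
\lambda/\gamma+\kappa k^{2}/\lambda-k^{2}-\tfrac14=m^{2}.
\end{equation}
The function $U_{0}$ is convex for $\lambda>0$, and
$U_{0}(k)=-(k-\frac12)^{2}$. Hence for real $m\neq0$ there are two
simple roots $\omega_{-}^{2}<k<\omega_{+}^{2}$, the gravity and
acoustic branches.

We take the random profile in the form
\begin{equation}
\label{profile} H=1+\sigma\eta(x),\qquad
|\eta|\leq1,\quad|\eta'|\leq1,\quad 0<\sigma<1,
\end{equation}
where $\eta$ is a homogeneous ergodic process with zero mean and
\begin{equation}
\label{correl} \langle\eta(x+y)\eta(x)\rangle=B(y)=\int
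W(q)\mathrm{e}^{iqy}dq .
\end{equation}
Averages are taken at fixed $x$, that is, at fixed equilibrium
pressure. Boundedness of $\eta$ keeps the temperature positive,
and for $\sigma\leq\kappa/(1+\kappa)$ every realization is
convectively stable. We will use three further conditions, each
for a different result.

\medskip\noindent
(A) \emph{Exponential loss of memory.} The process $\eta$ can be
realized together with two copies $\eta_{\pm}$, independent of
each other, so that for $y\geq0$
\[
\langle|\eta-\eta_{\pm}|(\pm y)+|\eta'-\eta_{\pm}'|(\pm
y)\rangle\leq C\mathrm{e}^{-cy}.
\]

\noindent (B) \emph{Local randomness.} There is a bounded interval
$I$ such that, with positive probability, the support of the
conditional law of $\eta$ on $I$, given $\eta$ outside $I$,
contains all finite sums $\eta_{*}+\sum_{j}t_{j}h_{j}$ with
$|t_{j}|\leq1$. Here the support refers to the uniform norm. The
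$h_{j}$ are nonzero smooth functions, compactly supported in an
open interval $I_{0}\subset I$, whose span is dense in
$L^{2}(I_{0})$. The objects $\eta_{*}$, $h_{j}$ and $I_{0}$ may
depend on the profile outside $I$.

\medskip\noindent
(C) \emph{Finite range.} Parts of $\eta$ separated by more than a
fixed distance $r_{0}$ are independent, and $W(0)>0$.

\medskip
Here and below $c$ and $C$ are positive constants that may change
from line to line. All three conditions hold, for example, for
independent bumps $\sum_{j}t_{j}h_{j}(x-x_{n})$ of unit width,
with $t_{j}$ independent and uniform on $[-1,1]$ and
$\sum_{j}\|h_{j}\|_{C^{1}}\leq1$, placed at those points $x_{n}$
of a Poisson process that have no neighbor within unit distance.
Condition (A) also holds for a telegraph signal passed through a
linear filter with an exponentially decaying kernel. To see this,
follow one of two independent signals until they first meet at
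$x>0$, and the other one afterwards.

\section{Dispersion relation without statistical closure}

In this section we assume (A) and let $\sigma\rightarrow0$ with
$k$, $m\neq0$ and the law of $\eta$ fixed. We use the reflection
coefficient as the basic variable, as is customary for layered
media \cite{Fouque2007}. Let $\lambda_{0}=\omega_{0}^{2}$ be
either root of (\ref{disp-free}), and let
$u=dU_{0}/d\lambda$ at $\lambda_{0}$. The mean Green's function
\[
\langle G\rangle=\int\langle G(x,0)\rangle\mathrm{e}^{-imx}dx
\]
is even in $m$, and we choose the sign of $m$ so that $mu>0$. We
put $\lambda=\lambda_{0}+\sigma^{2}\zeta$, where $\zeta$ is fixed
and $\mathrm{Im}\,\zeta>0$. Then
\begin{equation}
\label{v} v\equiv U-m^{2}=\sigma(\alpha\eta+\beta\eta')
+\sigma^{2}(u\zeta-k^{2}\eta^{2})+O(\sigma^{3}),
\end{equation}
where
\begin{equation}
\label{alpha} \alpha=m^{2}-k^{2}+\tfrac14,\qquad
\beta=k^{2}/\lambda_{0}.
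\end{equation}
In particular, $\mathrm{Im}\,v/m\geq c\sigma^{2}$. Hence
$\|G\|\leq C\sigma^{-2}$, and the kernel of $G$ decays
exponentially.

We write $P=A_{+}+A_{-}$, $P'=im(A_{+}-A_{-})$ and $\nu=iv/(2m)$.
The equation $P''+UP=-f_{0}$ takes the form
\begin{equation}
\label{Apm} \pm A_{\pm}'=imA_{\pm}+\nu(A_{+}+A_{-})+if_{0}/(2m).
\end{equation}
Let $f$ be the solution of (\ref{main}) that decays as
$x\rightarrow-\infty$, and let $R=A_{+}/A_{-}$ for this solution.
Next take $f_{0}=-2im\sigma^{2}\mathrm{e}^{imx}$ and represent the
bounded solution $P=Gf_{0}$ by $A_{-}=\mathrm{e}^{imx}A$,
$A_{+}=\mathrm{e}^{imx}(RA+s)$. From (\ref{Apm}) we obtain
\begin{gather}
R'=2imR+\nu(1+R)^{2},\qquad s'=(1+R)(\nu s+\sigma^{2}),
\label{Rs}\\
A'=-[2im+\nu(1+R)]A-(\nu s+\sigma^{2}). \nonumber
\end{gather}
To eliminate $A$, we introduce the bounded solution of
\begin{equation}
\label{r} r'=2imr+(1+R)(\nu r+\sigma^{2}).
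\end{equation}
Then $(rA)'=\sigma^{2}(1+R)A-r(\nu s+\sigma^{2})$, and the mean of
the left-hand side vanishes by homogeneity. Since
$\mathrm{e}^{-imx}P=s+(1+R)A$, we arrive at the exact identity
\begin{equation}
\label{identity} -2im\sigma^{2}\langle G\rangle=\langle
s\rangle+\langle r\rangle+\sigma^{-2}\langle\nu rs\rangle .
\end{equation}
Its advantage is that $R$, $s$ and $r$ at a given level depend
only on the medium below that level.

These three quantities are bounded uniformly in $\sigma$. Indeed,
the flux $j=|A_{-}|^{2}-|A_{+}|^{2}$ of the solution $f$ satisfies
$j'=(\mathrm{Im}\,v/m)|f|^{2}$, so that $j>0$ and $|R|<1$.
Normalize $f$ by $A_{-}(X)=1$ and put
$E(y,X)=\exp\int_{y}^{X}\nu(1+R)dx$. Then $|A_{-}|=|E|$ and
$|f|=|(1+R)E|$. Because $U$ is bounded,
\[
j(y)\leq|E(y,X)|^{2}\leq C\int_{y-1}^{y}|f|^{2}dx\leq
C\sigma^{-2}[j(y)-j(y-1)].
\]
Together with $j(X)\leq1$, this gives $j(y)\leq
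C\mathrm{e}^{-c\sigma^{2}(X-y)}$ for $y\leq X$. It follows that
\begin{equation}
\label{bounds} |E(y,X)|\leq
C\sigma^{-1}\mathrm{e}^{-c\sigma^{2}(X-y)},\qquad
|s(X)|,\,|r(X)|\leq\sigma^{2}\int_{-\infty}^{X}|f|\,dy\leq C,
\end{equation}
where the last step uses the Cauchy-Schwarz inequality on
intervals of length $\sigma^{-2}$.

We also need their sensitivity to the medium. Let $\Delta$ denote
the difference between two realizations, labeled 1 and 2. Then
\[
\Delta R'=[2im+\nu_{1}(1+R_{1})+\nu_{2}(1+R_{2})]\Delta
R+(1+R_{1})(1+R_{2})\Delta\nu ,
\]
and $\Delta s'=\nu_{1}(1+R_{1})\Delta
s+O(|\Delta\nu|+\sigma|\Delta R|)$, with a similar equation for
$\Delta r$. By (\ref{bounds}), all three differences at the level
$X$ are at most $C\sigma^{-4}\int_{-\infty}^{X}|\Delta\nu|dy$.
Choose $\ell=C\ln(1/\sigma)$ with $C$ large, and apply (A) with
its origin at $X+\ell/2$. We find that a polynomial in $R,s,r$
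taken at $X$ has covariance $O(\sigma^{4})$ with a product of one
or two values of $\nu$ taken at or above $X+\ell$.

The averages in (\ref{identity}) can now be calculated. Let $Q$ be
a monomial in $R,s,r$ whose total degree in $R$ and $r$ is $n$,
and let $\tilde{\nu}=\nu-\langle\nu\rangle$. Since
$\langle\nu\rangle=O(\sigma^{2})$, equations (\ref{Rs}) and
(\ref{r}) give
\begin{gather}
Q'=2imnQ+\tilde{\nu}\,\mathcal{V}Q+O(\sigma^{2}), \label{Q}\\
\mathcal{V}=(1+R)[(1+R)\partial_{R}+s\partial_{s}+r\partial_{r}].
\nonumber
\end{gather}
Averaging shows that $\langle Q\rangle=O(\sigma)$ if $n\neq0$.
Integrating (\ref{Q}), we have
\[
Q(x)=\mathrm{e}^{2imn\ell}Q(x-\ell)+\int_{0}^{\ell}\mathrm{e}^{2imny}
(\tilde{\nu}\,\mathcal{V}Q)(x-y)\,dy+O(\sigma^{2}\ell).
\]
We multiply this by $\tilde{\nu}(x)$ and average. The first term
contributes $O(\sigma^{4})$. In the integral, each monomial of
$\mathcal{V}Q$ equals its value at $x-2\ell$ times a deterministic
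phase, up to $O(\sigma\ell)$. That value decouples from
$\tilde{\nu}(x)\tilde{\nu}(x-y)$, and its mean is $O(\sigma)$ if
the monomial contains $R$ or $r$. Therefore
\begin{gather}
\langle\nu Q\rangle=\langle\nu\rangle\langle
Q|_{0}\rangle+K_{n}\langle\mathcal{V}Q|_{0}\rangle
+O(\sigma^{3}\ell^{2}), \label{rule}\\
K_{n}=\int_{0}^{\infty}\langle\tilde{\nu}(y)\tilde{\nu}(0)\rangle
\mathrm{e}^{2imny}dy, \nonumber
\end{gather}
where $|_{0}$ means setting $R=r=0$. Up to $O(\sigma^{3}\ell^{2})$
this gives
\[
\langle\nu s\rangle=(\langle\nu\rangle+K_{0})\langle
s\rangle,\qquad \langle\nu Rs\rangle=K_{1}\langle s\rangle,\qquad
\langle\nu rs\rangle=0 .
\]
The average of the equation for $s$ then reads
\[
(\langle\nu\rangle+K_{0}+K_{1})\langle
s\rangle=-\sigma^{2}+O(\sigma^{3}\ell^{2}).
\]
The real part of the factor in parentheses is at most
$-c\sigma^{2}$, because $\mathrm{Im}\,v/m\geq c\sigma^{2}$ and the
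spectrum of $\alpha\eta+\beta\eta'$ is non-negative. Substituting
$\langle s\rangle$ into (\ref{identity}), we finally obtain
\begin{equation}
\label{Green-final} \langle G\rangle=
\frac{1+O(\sigma\ln^{2}\sigma)}
{m^{2}-U_{0}(\lambda)+\sigma^{2}k^{2}B(0)-\Sigma},
\end{equation}
where
\begin{equation}
\label{Sigma} \Sigma=\frac{i\sigma^{2}}{2m}\int_{0}^{\infty}
[\alpha^{2}B(y)-\beta^{2}B''(y)](1+\mathrm{e}^{2imy})\,dy .
\end{equation}
The dispersion relation of the mean wave is thus
\begin{equation}
\label{disp} U_{0}(\omega^{2})-m^{2}-\sigma^{2}k^{2}B(0)+\Sigma=0 .
\end{equation}
To order $\sigma^{2}$ its root is
$\omega=\omega_{0}+\omega_{1}-i\Gamma$, where
\begin{equation}
\label{root} \omega_{1}-i\Gamma=\frac{\sigma^{2}\zeta_{1}}{2\omega_{0}},
\qquad \zeta_{1}=\frac{k^{2}B(0)-\Sigma/\sigma^{2}}{u}.
\end{equation}
In the next section we show that this root does govern the
evolution in time.

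\section{Damping and localization of the gravity and acoustic waves}

For real $\lambda>0$, let $M(X)\in SL(2,\mathbb{R})$ be the
transfer matrix of (\ref{system}) from $0$ to $X$. By the
Furstenberg-Kesten theorem \cite{Viana2014}, the Lyapunov exponent
\begin{equation}
\label{Lyap} \Lambda=\lim_{X\rightarrow\infty}X^{-1}\ln\|M(X)\|
\end{equation}
exists almost surely and is not random. We call a wave localized
if $\Lambda>0$. A random layer of thickness $X$ in a transparent
medium has a transmission amplitude comparable to $\|M(X)\|^{-1}$,
so it transmits the fraction $\exp[-2\Lambda X+o(X)]$ of the
incident energy.

\subsection{Weak noise case}

We keep the assumptions of Section 3. Consider fields of the form
$\mathrm{e}^{imx}$ times a homogeneous process, with the scalar
product $\langle\psi_{1}^{*}\cdot\psi_{2}\rangle$. Relations
(\ref{L}), (\ref{energy}) and (\ref{resolvent}) hold in this space
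as well, and $L\geq0$ for small $\sigma$. Let $\psi_{0}$ be the
normalized isothermal plane wave of frequency $\omega_{0}$. The
function $\mathcal{D}Z\psi_{0}$ is a constant multiple of
$\mathrm{e}^{imx}$ up to $O(\sigma)$, so (\ref{resolvent}) gives
\[
\sigma^{2}(\psi_{0},(L-\lambda)^{-1}\psi_{0})=c_{0}\sigma^{2}\langle
G\rangle+O(\sigma)
\]
with $c_{0}$ independent of $\eta$. Taking $\eta=0$ shows that
$c_{0}=u$. By (\ref{Green-final}), the left-hand side tends to
$1/(\zeta_{1}-\zeta)$ for every $\zeta$ in the upper half-plane.
This limit is the Stieltjes transform of the Cauchy distribution
with center $\mathrm{Re}\,\zeta_{1}$ and half-width
$-\mathrm{Im}\,\zeta_{1}\geq0$. Hence the spectral measure of
$(L-\lambda_{0})/\sigma^{2}$ in the state $\psi_{0}$ converges
weakly to that distribution, and its Fourier transform converges
uniformly on bounded sets. For the wave
$\psi(t)=\cos(t\sqrt{L})\psi_{0}$, released from rest, we obtain
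\begin{equation}
\label{time} \langle\psi_{0}^{*}\cdot\psi(t)\rangle=\mathrm{e}^{-\Gamma
t}\cos[(\omega_{0}+\omega_{1})t]+o(1),
\end{equation}
uniformly for $0\leq t\leq C\sigma^{-2}$.

Since $|u|=(\omega_{+}^{2}-\omega_{-}^{2})/(\gamma\omega_{0}^{2})$,
equations (\ref{Sigma}) and (\ref{root}) give for the two branches
\begin{equation}
\label{Gamma} \Gamma_{\pm}=\frac{\pi\gamma\sigma^{2}\omega_{\pm}}
{4|m|(\omega_{+}^{2}-\omega_{-}^{2})}
\left[\alpha^{2}W(0)+\left(\alpha^{2}
+\frac{4m^{2}k^{4}}{\omega_{\pm}^{4}}\right)W(2m)\right]\geq0 .
\end{equation}
The first term describes random phase shifts and the second
describes Bragg backscattering. Energy is conserved and passes
from the mean wave to the fluctuating field. No separation of the
two branches has been assumed. In contrast to the acoustic rates
of \cite{LC}, $\Gamma_{+}$ does not vanish as $k\rightarrow0$,
because (\ref{main}) retains the fluctuations of the sound speed.

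In \cite{LC} the spectrum is prescribed for the temperature
gradient. If that spectrum is nonzero at $q=0$, the temperature
itself performs a random walk. We therefore prescribe it for the
relative fluctuation of the static stability,
$\chi=\sigma(\eta+\eta'/\kappa)$, which reduces to the noise
$\varepsilon$ of \cite{LC} at small scales. Its spectrum is
$W_{\chi}=\sigma^{2}(1+q^{2}/\kappa^{2})W$. The Lorentz and
Gaussian spectra with intensity $D$ and correlation length $l$,
\[
W_{\chi}=\frac{Dl}{\pi(1+q^{2}l^{2})},\qquad
W_{\chi}=\frac{Dl}{2\sqrt{\pi}}\mathrm{e}^{-q^{2}l^{2}/4},
\]
are both realized by filtering a telegraph signal, so (A) is
satisfied. For them (\ref{Gamma}) gives, respectively,
\begin{gather}
\Gamma_{\pm}=\frac{\gamma Dl\,\omega_{\pm}}
{4|m|(\omega_{+}^{2}-\omega_{-}^{2})}
\left[\alpha^{2}+\frac{Y_{\pm}}{1+4m^{2}l^{2}}\right],
\label{Lorentz}\\
\Gamma_{\pm}=\frac{\sqrt{\pi}\,\gamma Dl\,\omega_{\pm}}
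{8|m|(\omega_{+}^{2}-\omega_{-}^{2})}
\left[\alpha^{2}+Y_{\pm}\mathrm{e}^{-m^{2}l^{2}}\right],
\label{Gauss}
\end{gather}
where
$Y_{\pm}=\kappa^{2}(\alpha^{2}+4m^{2}k^{4}/\omega_{\pm}^{4})/(\kappa^{2}+4m^{2})$.
The white-noise regime corresponds to $|m|l\ll1$.

The same calculation yields $\Lambda$. Take $\zeta=0$ and solve
the equation for $R$ with $R(0)=0$. Then $|R|\leq1$, $\nu$ is
imaginary, and the transmission amplitude has modulus $|E(0,X)|$.
Thus $\Lambda=-\mathrm{Re}\langle\nu R\rangle$, where the brackets
now include an average over $0<x<X$ with $X\rightarrow\infty$.
Gronwall's inequality gives $|\Delta R(X)|\leq
C\int_{0}^{X}\mathrm{e}^{C\sigma(X-y)}|\Delta\nu|dy$. For small
$\sigma$ this bound and (A) give the same decoupling as before, so
(\ref{rule}) remains valid for $Q=R$. Hence
$\Lambda=-\mathrm{Re}\,K_{1}+O(\sigma^{3}\ell^{2})$, or
\begin{equation}
\label{Lyap-weak} \Lambda=\frac{\pi\sigma^{2}}{4m^{2}}
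\left(\alpha^{2}+\frac{4m^{2}k^{4}}{\omega^{4}}\right)W(2m)
+O(\sigma^{3}\ln^{2}\sigma).
\end{equation}
This agrees with the standard weak-noise formula
\cite{LGP1988,Arnold1986} applied to (\ref{main}).

\subsection{Case of arbitrary noise intensity}

We now allow any $0<\sigma<1$ and assume only (B). At $\lambda=k$
we have $\beta=\lambda$, and the system (\ref{system}) is
triangular with diagonal entries $\pm(kH-\frac12)$. Its solution
with $P=0$ is the non-divergent f-mode,
$\xi_{z}\propto\mathrm{e}^{kz}$
\cite{Lamb1932,Cheremnykh2019}. The ergodic theorem gives
\begin{equation}
\label{fmode} \Lambda=|k-\tfrac12|\qquad\text{for }\lambda=k .
\end{equation}
It remains to show that $\Lambda>0$ for every positive
$\lambda\neq k$.

First we show that the transfer matrices across $I$ of the
profiles in (B) contain an open subset of $SL(2,\mathbb{R})$. A
variation $h$ of $H$ changes $U$ at first order by
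\[
U_{h}=(\lambda/\gamma+\kappa\beta-2k^{2}H)h+\beta h'.
\]
By variation of constants, the three independent components of the
change in the transfer matrix are the integrals of $U_{h}$ against
$P_{1}^{2}$, $P_{1}P_{2}$ and $P_{2}^{2}$, where $P_{1},P_{2}$ are
independent real solutions of (\ref{main}). Suppose that the
variations $h_{j}$ fail to span three dimensions. Then some
nonzero combination $Q$ of these products satisfies $\int
U_{h_{j}}Q\,dx=0$ for all $j$. Integrating by parts and using the
density of the $h_{j}$, we find on $I_{0}$
\[
Q'=2(c_{1}-\lambda H)Q,\qquad
2c_{1}=\kappa+\lambda^{2}/(\gamma k^{2}).
\]
Thus $Q=\pm y^{2}$ with $y>0$ and $y'=(c_{1}-\lambda H)y$. For any
such combination $2QQ''-Q'^{2}+4UQ^{2}$ is constant, which means
that $y''+Uy=c_{2}y^{-3}$ with a real constant $c_{2}$. Therefore
\begin{equation}
\label{analytic} (\beta-\lambda)H'=c_{2}y^{-4}-(c_{1}-\lambda
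H)^{2}-(\lambda/\gamma+\kappa\beta)H+k^{2}H^{2}+\tfrac14 .
\end{equation}
Since $\beta\neq\lambda$, the pair $(H,y)$ solves an analytic
system of differential equations, and $H$ is analytic on $I_{0}$.
But $\eta_{*}$ and $\eta_{*}+h_{1}/2$ cannot both be analytic,
because $h_{1}$ has compact support. At one of these two profiles
the variations span three dimensions, and the inverse function
theorem gives the required open set.

Next we use Ledrappier's invariance principle
\cite{Ledrappier1986,Viana2014}. It concerns products of bounded
matrices $M_{\eta}\in SL(2,\mathbb{R})$ along the orbits of a map
$\theta$, not necessarily invertible, that preserves a probability
measure on a complete separable metric space. Let $\varrho_{\eta}$
be the conditional measures, on the projective line, of an
invariant measure of the map
$(\eta,e)\mapsto(\theta\eta,M_{\eta}e)$ lying over the given
measure. The principle states that if the Lyapunov exponent
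vanishes, then almost surely
\begin{equation}
\label{IP} \varrho_{\theta\eta}=M_{\eta}\varrho_{\eta}.
\end{equation}

Suppose that $\Lambda=0$. Following the idea of
\cite{Kotani1984,Ledrappier1986}, we construct a solution of
(\ref{IP}) that is determined by either half of the medium. Let
$\theta$ be the unit shift and $M_{\eta}=M(1)$. An invariant
measure exists by compactness, and it satisfies (\ref{IP}) because
$\theta$ is invertible. Let $\Pi_{\pm}$ be the conditional
expectations given $\eta$ on $\pm x\geq0$. The family
$\Pi_{+}\varrho$ defines an invariant measure over the one-sided
shift, so it satisfies (\ref{IP}) by the invariance principle. The
same argument with $\theta^{-1}$ applies to $\Pi_{-}\varrho$. By
von Neumann's theorem on alternating projections, a subsequence of
$(\Pi_{+}\Pi_{-})^{n}\varrho$ converges weakly, almost surely, to
a family fixed by both $\Pi_{+}$ and $\Pi_{-}$. This family, again
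denoted by $\varrho$, still satisfies (\ref{IP}).

By homogeneity we may assume that $I\subset(0,n)$ for an integer
$n$. The measure $\varrho_{\eta}$ is determined by the medium
below $0$, and $\varrho_{\theta^{n}\eta}$ by the medium above $n$.
Once the profile outside $I$ is fixed, both are fixed. By
continuity, $M(n)\varrho_{\eta}=\varrho_{\theta^{n}\eta}$ then
holds for every profile in the conditional support, and hence for
an open set of matrices $M(n)$. Thus $\varrho_{\eta}$ is invariant
under a neighborhood of the identity, and therefore under all of
$SL(2,\mathbb{R})$. This is impossible, since the only
rotation-invariant probability measure is the uniform one, and
stretchings do not preserve it. Together with (\ref{fmode}), this
proves that for all $\omega>0$ and $k_{\perp}>0$, in dimensional
variables,
\begin{equation}
\label{loc} \Lambda=0\quad\text{if and only if}\quad
k_{\perp}=\frac{1}{2H_{0}}\ \text{ and }\
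\omega^{2}=\frac{g}{2H_{0}} .
\end{equation}

\subsection{Vicinity of the acoustic cutoff}

In the isothermal atmosphere the acoustic cutoff lies above the
line $\lambda=k$ and touches it only at the point (\ref{loc}). To
study the spectrum near this line, we assume (C) and
$\sigma<1-\gamma/2$. The intensity $\sigma$ is now fixed, and
$\delta=\lambda-k$ is the small parameter. We put
\begin{equation}
\label{Phi} \Phi(x)=\int_{0}^{x}(2kH-1)\,dy,\qquad
P=\mathrm{e}^{-\Phi/2}F .
\end{equation}
Then (\ref{main}) becomes, exactly,
\begin{equation}
\label{SL} (\mathrm{e}^{-\Phi}F')'+\delta\,
w\,\mathrm{e}^{-\Phi}F=0,\qquad w=H/\gamma-kS/\lambda .
\end{equation}
For $\lambda\geq k$, both $w$ and $\partial U/\partial\lambda$ lie
between $H/\gamma$ and $H/\gamma-S=(2/\gamma-1)H-H'$. By the
restriction on $\sigma$, they are bounded above and below by
positive constants.

Let $\mathcal{N}(\lambda)$ be the number of zeros of a real
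solution per unit $x$. It is not random, and for an isothermal
atmosphere it equals $|m|/\pi$. By Sturm's oscillation theorem,
for $\lambda>k$ it is also the number of acoustic modes with
$k<\omega^{2}<\lambda$ per unit thickness of a thick layer with
$P=0$ at its boundaries. For $\lambda$ equal to or slightly below
$k$ we have $\delta\,w\leq0$, and therefore $\mathcal{N}=0$.

For small $\delta>0$ the zeros are tied to deep wells of $\Phi$,
as in the theory of diffusion in a random force field
\cite{Bouchaud1990,LeDoussal1999}. We define the depth of an
interval $[x_{1},x_{2}]$ by
\[
d=\max_{x_{1}\leq y\leq x_{2}}\Big[\min\Big(\max_{[x_{1},y]}\Phi,\
\max_{[y,x_{2}]}\Phi\Big)-\Phi(y)\Big],
\]
and put $h=\ln(1/\delta)$.

Suppose first that $x_{1}$ and $x_{2}$ are consecutive zeros. The
Dirichlet Green's function of $F\mapsto-(\mathrm{e}^{-\Phi}F')'$
with source at $y$ is at most
\[
\min\left(\int_{x_{1}}^{y}\mathrm{e}^{\Phi}dx,
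\int_{y}^{x_{2}}\mathrm{e}^{\Phi}dx\right)\leq
(x_{2}-x_{1})\mathrm{e}^{\Phi(y)+d}.
\]
Writing (\ref{SL}) as an integral equation at the maximum of
$|F|$, we get $1\leq C\delta(x_{2}-x_{1})^{2}\mathrm{e}^{d}$.

Conversely, suppose that an interval has depth $d\geq h+C$ with
$C$ large. Take a trial function that vanishes at the two rims of
the well, rises linearly to $1$ within unit distance of each, and
equals $1$ in between. Since $\Phi'$ is bounded, its Rayleigh
quotient $\int\mathrm{e}^{-\Phi}F'^{2}dx/\int
w\mathrm{e}^{-\Phi}F^{2}dx$ is $O(\mathrm{e}^{-d})$, which is less
than $\delta$. By Sturm's theorem every real solution then has a
zero inside the interval.

Let $\mathcal{M}(h,X)$ be the largest number of non-overlapping
intervals in $[0,X]$ with depth at least $h$. Dividing the line
into blocks of length $X$, we have shown that
\begin{equation}
\label{count} \langle\mathcal{M}(h+C,X)\rangle\leq
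X\mathcal{N}\leq1+\langle\mathcal{M}(h-2\ln X-C,X)\rangle .
\end{equation}

Consider first $k=1/2$, when $\Phi=\sigma\int_{0}^{x}\eta\,dy$ has
no drift, and take $X=\tau h^{2}$. By the functional central limit
theorem for bounded processes of finite range
\cite{Billingsley1968}, the path $\Phi(h^{2}y)/h$, $0\leq
y\leq\tau$, converges in law to Brownian motion with variance
$V=2\pi\sigma^{2}W(0)$ per unit length. The counts in
(\ref{count}) are uniformly integrable. Indeed, the bounds
$\langle|\Phi(y)|^{p}\rangle\leq C_{p}|y|^{p/2}$ and Kolmogorov's
criterion show that the H\"{o}lder constant $K$ of order $1/4$ of
the rescaled path has all moments bounded uniformly in $h$, and
the number of intervals of rescaled depth at least $1/2$ is at
most $\tau(2K)^{4}$. A uniform change of the path by $\epsilon$
changes depths by at most $2\epsilon$. Hence, for any small
$\epsilon>0$, all limit points of $\tau h^{2}\mathcal{N}$ lie
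between the mean Brownian counts for the depths $1+\epsilon$ and
$1-\epsilon$.

A Brownian path completes a well of depth $d$ by falling by $d$
from its running maximum and then rising by $d$ from its
subsequent running minimum. By L\'{e}vy's theorem, each stage is
the passage of a reflected Brownian motion from $0$ to $d$, which
takes the mean length $d^{2}/V$. By the renewal theorem, the mean
number of wells per unit length tends to $V/(2d^{2})$. Letting
$\tau\rightarrow\infty$ and then $\epsilon\rightarrow0$, we obtain
\begin{equation}
\label{Dyson} \mathcal{N}=\frac{\pi\sigma^{2}W(0)}{\ln^{2}(\omega^{2}-k)}
\,[1+o(1)],\qquad k=\tfrac12,\quad\omega^{2}\rightarrow k+0 .
\end{equation}
This Dyson singularity replaces the isothermal law
$\mathcal{N}\propto(\omega^{2}-k)^{1/2}$, however weak the noise.

For $k\neq1/2$ we introduce the convex function
\begin{equation}
\label{Psi} \Psi(p)=\lim_{X\rightarrow\infty}X^{-1}
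\ln\langle\mathrm{e}^{\mp p\Phi(X)}\rangle ,\qquad p\geq0,
\end{equation}
with the upper sign for $k>1/2$. By (C), the logarithm is additive
in $X$ up to $O(p)$. Hence the limit exists, and the logarithm
equals $X\Psi(p)+O(p)$ uniformly in $X$. Taking $X=p^{-2}$ and
using the central limit theorem, with Hoeffding's bound for the
tails, we find
\begin{equation}
\label{Psi-small}
\Psi(p)=-|2k-1|\,p+4\pi k^{2}\sigma^{2}W(0)p^{2}[1+o(1)],\qquad
p\rightarrow0,
\end{equation}
uniformly for $k$ near $1/2$. Suppose that $\Psi$ has a positive
root $\mu$, which is then unique. By (\ref{Psi-small}) this is so
for all $k\neq1/2$ sufficiently close to $1/2$, and
\begin{equation}
\label{mu} \mu=\frac{|2k-1|}{\pi\sigma^{2}W(0)}\,[1+o(1)],\qquad
k\rightarrow\tfrac12 .
\end{equation}
We now estimate $\mathcal{N}$ for $k>1/2$. The case $k<1/2$
follows by the reflection $x\rightarrow-x$ in (\ref{SL}).

For the upper bound we use the homogeneous process
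\[
\mathcal{K}(y)=\int_{-\infty}^{y}\mathrm{e}^{\Phi}dx
\int_{y}^{\infty}\mathrm{e}^{-\Phi}dx .
\]
The weighted Hardy inequality \cite{Muckenhoupt1972} gives
$\int\mathrm{e}^{-\Phi}F^{2}dx\leq
4\max\mathcal{K}\int\mathrm{e}^{-\Phi}F'^{2}dx$ on any interval at
whose left end $F$ vanishes. By (\ref{SL}), between consecutive
zeros there is therefore a point where $\mathcal{K}\geq c/\delta$.
The derivative of $\ln\mathcal{K}$ is bounded, and the spacing of
the zeros is bounded below because $U$ is bounded. Thus
$\mathcal{N}\leq C\,\mathrm{Prob}\{\mathcal{K}(0)\geq c/\delta\}$.
Moreover, $\mathcal{K}(0)\leq
C\sum_{i,j\geq0}\mathrm{e}^{\Phi(-i)-\Phi(j)}$, and the $p$th
moment of each term is at most $C\mathrm{e}^{(i+j)\Psi(p)}$. For
$0<p<\mu$ we have $\Psi(p)<0$, so
$\langle\mathcal{K}^{p}\rangle$ is finite. Markov's inequality
gives $\mathcal{N}\leq C_{p}\delta^{p}$.

For the lower bound take $p>\mu$, so that $\Psi(p)>0$, and fix a
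large $X_{0}$. The values of $\Phi(X_{0})$ occupy $O(X_{0})$ unit
intervals. Hence (\ref{Psi}) implies that for some integer $j$
\[
\mathrm{Prob}\{\Phi(X_{0})\leq-j\}\geq\exp[-pj+X_{0}\Psi(p)/2],
\]
and necessarily $j\geq X_{0}\Psi(p)/(2p)$. Put
$j_{1}=j-2r_{0}\sup|\Phi'|$. For large $X_{0}$ we have $j_{1}>0$,
and the probability above exceeds $\mathrm{e}^{-pj_{1}}$. Blocks
of length $X_{0}$ separated by gaps of length $2r_{0}$ are
independent. Joining such blocks, we see that $\Phi$ falls by
$h+C$ over a length $O(h)$ with probability at least
$c\,\mathrm{e}^{-ph}$. After one more gap, the positive drift
raises $\Phi$ by $2h$ over a further length $O(h)$, independently
and with probability at least $1/2$. Then (\ref{count}) gives
$\mathcal{N}\geq c_{p}\delta^{p}/h$.

Combining the two bounds, we obtain
\begin{equation}
\label{power} \mathcal{N}=(\omega^{2}-k)^{\mu+o(1)},\qquad
\Psi(\mu)=0,\qquad\omega^{2}\rightarrow k+0 .
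\end{equation}
Thus, for a whole interval of horizontal wave numbers around
$1/(2H_{0})$, acoustic modes exist arbitrarily close above the
dimensional frequency $\sqrt{gk_{\perp}}$, while their density
vanishes immediately below it. This frequency is the exact
acoustic cutoff of the random atmosphere.

\section{Conclusion}

A temperature profile that is random in altitude but constant in
time supplies no energy to AGWs as long as it is convectively
stable. We have shown that it scatters and traps them. For weak
noise the mean acoustic and gravity waves decay at the rates
(\ref{Gamma}). These replace the growth rates of \cite{LC} and
cover the Lorentz and Gaussian spectra.

For locally random profiles of any intensity, all waves are
localized in altitude except the one given by (\ref{loc}). Its
wavelength and period depend only on $g$ and the mean scale
height. For $H_{0}=50$~km and $g=9$~m/s$^{2}$ they are about
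630~km and 11~min. Near this wave the acoustic spectrum is
described by (\ref{Dyson}) and (\ref{power}), and the cutoff
coincides with the f-mode frequency. The exponent (\ref{mu}) is
inversely proportional to the noise intensity, so the law
(\ref{power}) is inaccessible to an expansion in powers of
$\sigma$.

The weak-noise formulas are not uniform as $k_{z}\rightarrow0$ or
as the correlation length tends to infinity, although the absence
of oscillatory instability holds in these limits too. Localization
has been established in the sense of a positive Lyapunov exponent,
in an unbounded medium without viscosity, heat conduction or wind.
Fluctuations that also depend on time can do work on the waves,
and they are not covered by our analysis.

\end{document}
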